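\documentclass[11pt]{article}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\EFX}{\text{EFX}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\title{A Short Proof that EFX Allocations of Mixed Manna \\ Exist on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider fair division on a simple graph whose vertices are agents and whose edges are items.
An edge matters only to its two endpoints, and each of them may like it, dislike it, or be indifferent to it.
Li, Li, Wei, Wu and Zhou proved that an $\EFX^0_-$ allocation always exists in this model and can be found in polynomial time, extending the theorem of Christodoulou, Fiat, Koutsoupias and Sgouritsa for goods.
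Their proof repairs a partial allocation until it has eight properties, and then distributes four classes of leftover edges.
We give a short, self-contained proof of the full theorem.
The agents first pick one edge each, in an order chosen by a simple reordering rule.
One further pass over the agents then produces the allocation, and no allocated edge is ever taken back.
\end{abstract}

\section{Introduction}
Indivisible items cannot always be divided without envy, so much of the work on fair division concerns relaxations of envy-freeness.
A central one is \emph{envy-freeness up to any item} (EFX) \citep{CKMPSW19}.
For goods, it asks that an agent's envy disappear when any single item is deleted from the bundle she envies.
Existence is known in special cases, for instance for two agents \citep{PR20} and for three agents with additive valuations \citep{CGM20}.

\citet{CFKS23} found a case with arbitrarily many agents.
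In their model the goods are the edges of a simple graph on the agents, and each agent has a monotone valuation that depends only on her incident edges.
They showed that an EFX allocation exists, although it may have to give some edges to agents who are not their endpoints.

\citet{LLWWZ24}, in the extended version of \citep{ZWLL24}, carried the model over to \emph{mixed manna}, where an edge can be a good for one endpoint and a chore for the other.
Here EFX has four variants, according to whether items of zero marginal value may be deleted from either of the two bundles being compared.
The strongest variant can be unachievable.
Their main existence theorem concerns the variant $\EFX^0_-$, which coincides with the notion of \citet{CFKS23} when there are no chores.

\subsection{Our Problem and Results}
We give a simpler proof of that theorem \citep[Theorem 7]{LLWWZ24}: \emph{on every simple graph, an $\EFX^0_-$ allocation of mixed manna exists and can be computed in polynomial time.}
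We do not assume additivity, and the proof uses no earlier result.
It also covers all monotone valuations, so it reproves the existence theorem of \citet{CFKS23}.

The earlier proof starts from a greedy partial allocation and repeatedly modifies it until there are enough agents who can safely hold the leftover edges.
We instead choose the greedy order so that one suitable agent is available from the start.
The new ingredient is Lemma~\ref{lem:order}, which finds this order by moving one tree of the envy forest to the front and one agent to the back.
Table~\ref{tb:compare} compares the two proofs.

\begin{table}[tb]
\centering
\begin{tabular}{|p{2.8cm}|p{6.1cm}|p{5.2cm}|}
\hline
 & \citet{LLWWZ24} & This paper \\
\hline
Preparation & a partial allocation with eight properties & a picking order with one special root \\
\hline
Obtained by & nested repair loops, three cases of rerouting, and a final repair loop & one reordering step, repeated at most $n$ times \\
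\hline
Completion & four classes of edges, two of them with subcases & one pass over the agents and one rule for the leftover edges \\
\hline
\end{tabular}
\caption{The two proofs. Ours treats separately the easy case in which the greedy picks cause no conflict.}
\label{tb:compare}
\end{table}

Several ingredients come from earlier work.
Greedy picking, offering an envied agent her unallocated edges in exchange for her pick, and leaving unwanted edges with a non-envied agent are ideas of \citet{CFKS23}.
Giving that agent's chores to someone she envies is an idea of \citet{LLWWZ24}.
The way picks move along an envy path in Claim~\ref{clm:trade} also has a counterpart in their rerouting steps.

\subsection{Subsequent Work}
The later existence results that we know of in this model concern goods.
The closest in method is that of \citet{LSS26}, who fix one vertex of lowest priority and give it all leftover edges.
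Their argument applies to hypergraphs of girth at least four, so it excludes graphs with triangles.
Lemma~\ref{lem:order} is what lets us use a single such vertex on every simple graph.

For multigraphs, existence is known in the triangle-free case with monotone valuations \citep{AAMM26}, and in general with cancelable valuations \citep{AAMMS26}.
The latter proof also begins by reshaping a greedy envy forest, and then distinguishes eight main cases.
Its \emph{support pairs} are close to one of the two outcomes of Lemma~\ref{lem:order}, namely a root whose pick leads to another root.

\subsection{Other Related Work}
\paragraph{Mixed Manna}
\citet{ACIW22} and \citet{BSV21} studied the weaker notion of envy-freeness up to one item for mixtures of goods and chores, with no graph restriction.

\paragraph{Orientations}
An allocation that gives every edge to an endpoint is an \emph{orientation}.
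Deciding whether an EFX orientation exists is NP-complete for goods \citep{CFKS23} and polynomial for chores \citep{HK25,LLWWZ24}.

\subsection{Roadmap}
Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:main} contains the whole proof.
Appendix~\ref{ap:chores}, which is independent of it, gives a short proof of the result on orientations of chores.

\section{Preliminaries}
\label{sec:prelim}
Let $G=(N,M)$ be a simple graph with $n$ vertices (agents) and $m$ edges (items).
The edge joining $i$ and $j$, if there is one, is written $e_{i,j}$.
An \emph{allocation} is a partition $(X_i)_{i\in N}$ of $M$ into possibly empty bundles.

Agent $i$ has a valuation $v_i:2^M\to\mathbb{R}$, accessed by value queries and shifted so that $v_i(\emptyset)=0$.
We abbreviate $v_i(\{e\})$ to $v_i(e)$.
Each edge $e$ is of one of two kinds for $i$:
\begin{itemize}
\item a \emph{chore}, if $v_i(S\cup\{e\})<v_i(S)$ for all $S\subseteq M\setminus\{e\}$;
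\item a \emph{non-chore}, if $v_i(S\cup\{e\})\ge v_i(S)$ for all $S\subseteq M\setminus\{e\}$.
\end{itemize}
Edges not incident to $i$ never change her value.
This includes the model of \citet{LLWWZ24}, who further require the marginal value of a non-chore to be always positive or always zero.

Let $E_i^{\ge0}$ be the set of non-chores of $i$ that are incident to her.
We use two immediate facts throughout.
First, $v_i$ is monotone and non-negative on bundles that contain no chore of $i$.
Second, $v_i(S)\le v_i(S\cap E_i^{\ge0})$ for every $S\subseteq M$.

\subsection{Fairness Notions}
Agent $i$ \emph{envies} agent $j$ if $v_i(X_j)>v_i(X_i)$.

\begin{definition}[$\EFX^0_-$]
\label{def:efx}
An allocation is $\EFX^0_-$ if, whenever $i$ envies $j$,
\begin{enumerate}
\item $v_i(X_i)\ge v_i(X_j\setminus\{e\})$ for every $e\in X_j$ that is a non-chore for $i$, and
\item $v_i(X_i\setminus\{e\})\ge v_i(X_j)$ for every $e\in X_i$ that is a chore for $i$.
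\end{enumerate}
\end{definition}

The items in the first condition are exactly those with $v_i(X_j\setminus\{e\})\le v_i(X_j)$, and they include items not incident to $i$.
The items in the second are exactly those with $v_i(X_i\setminus\{e\})>v_i(X_i)$.
So this is the definition used by \citet{LLWWZ24}.

\section{$\EFX^0_-$ Allocations for Mixed Instances}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Every instance on a simple graph has an $\EFX^0_-$ allocation.
One can be computed in $O(n(n+m))$ time with at most $2m+n$ value queries.
\end{theorem}

If $n\le2$, there is at most one edge and every allocation is $\EFX^0_-$.
We therefore assume $n\ge3$.
Part 1 chooses a tentative edge for each agent, and Part 2 builds the allocation.

\subsection{Part 1: Choosing a Picking Order}
Each agent $i$ fixes a strict ranking of $E_i^{\ge0}$ by decreasing value $v_i(e)$, with ties broken arbitrarily.
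Given an order of the agents, each agent $i$ in turn \emph{picks} her highest-ranked edge that has not yet been picked.
Call this edge $f_i$.
If no edge is left for her, she has no pick; we then set $v_i(f_i)=0$ and regard all of $E_i^{\ge0}$ as ranked above $f_i$.

Call $j$ a \emph{child} of $i$ if $e_{i,j}\in E_i^{\ge0}$ and $i$ ranks $e_{i,j}$ above $f_i$.
Such an edge was picked before $i$'s turn, necessarily by $j$.
So a child $j$ of $i$ precedes $i$ and has $f_j=e_{i,j}$.
In particular, each agent has at most one parent, and the agents form a rooted forest.
For every $e_{i,j}\in E_i^{\ge0}$, the definition gives
\begin{equation}
\label{eq:rank}
v_i(e_{i,j})\ge v_i(f_i)\ \text{ if $j$ is a child of $i$,}
\qquad
v_i(e_{i,j})\le v_i(f_i)\ \text{ otherwise.}
\end{equation}

\begin{lemma}
\label{lem:order}
Given an order in which some agent has a child, we can find in $O(n(n+m))$ time an order and a root $s$ of its forest such that $s$ has a child and
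\begin{equation}
\label{eq:sink}
\text{if $s$ picks an edge $e_{s,t}$, then $t$ is a root or a descendant of $s$.}
\end{equation}
\end{lemma}
\begin{proof}
Take a root $s$ that has a child, and let $D$ be the set of agents in her tree.
If \eqref{eq:sink} fails, then $f_s=e_{s,t}$ with $t\notin D$.
Move the agents of $D$ to the front, preserving their relative order, move $t$ to the end, and let everyone pick again.

By induction along the order, every $i\in D$ repeats her old choice.
Indeed, her predecessors now all lie in $D$ and repeat theirs.
So her old pick, if she had one, is still available, and all edges she ranks above it are again taken by her old children.
The children of an agent are determined by her own pick, so $D$ still consists of $s$ and her descendants.

Now $t$ is a root, because she is last, and she is the only possible parent of $s$.
If $s$ is still a root, we are done.
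Otherwise the tree of $t$ contains $D\cup\{t\}$, and we repeat the step with $t$ in place of $s$.
The tree grows with each repetition, so there are at most $n$ rounds, each taking $O(n+m)$ time.
\end{proof}

\subsection{Part 2: Allocating the Edges}
Take the order and the root $s$ from Lemma~\ref{lem:order}, and fix a child $q$ of $s$.
(The easy case in which nobody has a child is handled in the proof of the theorem.)
Starting with all edges unallocated, run the following four steps.

\begin{description}
\item[Step 1.] Every root receives her pick, if she has one, with one exception: $f_s$ stays unallocated if its other endpoint is a descendant of $s$.

\item[Step 2.] The non-roots take turns in the picking order, except that $q$ is postponed until all the others have acted.
At the turn of $i$, let $A_i$ be the set of unallocated edges in $E_i^{\ge0}\setminus\{f_i\}$.
If $v_i(f_i)>v_i(A_i)$, she receives $f_i$ and is called a \emph{keeper}.
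Otherwise she receives $A_i$ and is called a \emph{trader}.

\item[Step 3.] The roots take turns in any order, and each root $i$ receives all unallocated edges of $E_i^{\ge0}$.

\item[Step 4.] Each remaining edge goes to $q$ if it is incident to $s$, and to $s$ otherwise.
\end{description}

In Steps 1--3, an agent $i$ receives only edges of $E_i^{\ge0}$; in particular, edges go only to their endpoints.
In Steps 2 and 3, every child acts before her parent.
Hence the pick of a non-root, which joins her to her parent, is still unallocated at her turn, and Step 2 is well defined.

The idea is that a keeper cannot envy a bundle assembled after her turn, so the leftover edges can go to $s$ and $q$.
The only danger is $f_s$, which $s$ might hold from the start.
Condition \eqref{eq:sink} removes this danger: either $f_s$ is incident to no keeper, or we can leave it unallocated because $s$ is compensated if she loses it.

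\begin{claim}
\label{clm:trade}
If $i$ is a trader, then her parent $p$ is not a keeper, and $p$ receives $f_i$ in Step 2 or 3.
\end{claim}
\begin{proof}
The edge $f_i$ lies in $E_p^{\ge0}$ and is still unallocated at the turn of $p$.
If $p$ is a root, she receives it in Step 3.
Otherwise $f_i\in A_p$, so $v_p(A_p)\ge v_p(f_i)\ge v_p(f_p)$ by \eqref{eq:rank}.
Thus $p$ is a trader and receives $A_p$.
\end{proof}

\begin{claim}
\label{clm:value}
The resulting allocation $(X_i)_{i\in N}$ has the following properties.
\begin{enumerate}
\item[(a)] If $i$ is not a keeper, then all of $E_i^{\ge0}$ is allocated in Steps 1--3.
\item[(b)] No agent receives one of her own chores.
\item[(c)] $v_i(X_i)\ge v_i(f_i)\ge0$ for every agent $i$.
\end{enumerate}
\end{claim}
\begin{proof}
(a) A root takes all that remains of $E_i^{\ge0}$.
A trader takes all that remains except $f_i$, which goes to her parent by Claim~\ref{clm:trade}.

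(b) Only Step 4 needs checking.
There $s$ receives no edge incident to her.
Neither does $q$, because $e_{q,s}\in E_s^{\ge0}$ has already been allocated by (a).

(c) By (b), each agent's value only grows as she receives edges.
So the inequality is clear for non-roots, and for roots who have no pick or receive their pick.
The only other possibility is that $s$ loses $f_s$ to a descendant $t$ in Step 2.
Since $f_s\ne f_t$, agent $t$ is a trader.
Applying Claim~\ref{clm:trade} along the path from $t$ up to $s$, we see that $s$ receives the pick of one of her children.
By \eqref{eq:rank}, this edge is worth at least $v_s(f_s)$ to her.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let the agents pick in an arbitrary order, and suppose first that nobody has a child.
Give every agent her pick and run Step 3.
Each remaining edge is a chore for both endpoints, and we give it to any third agent.
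Then $v_i(X_i)\ge v_i(f_i)\ge0$, and $X_j\cap E_i^{\ge0}\subseteq\{e_{i,j}\}$ for all $j\ne i$.
By \eqref{eq:rank}, nobody envies anybody.

Otherwise, apply Lemma~\ref{lem:order} and run Steps 1--4.
The second condition of Definition~\ref{def:efx} is vacuous by Claim~\ref{clm:value}(b).
For the first, suppose that $i$ envies $j$, and let $B=X_j\cap E_i^{\ge0}$.
By Claim~\ref{clm:value}(c),
\begin{equation}
\label{eq:envy}
v_i(B)\ \ge\ v_i(X_j)\ >\ v_i(X_i)\ \ge\ v_i(f_i)\ \ge\ 0 .
\end{equation}

\smallskip\noindent
\textbf{Case 1:} $i$ is a keeper and $j\in\{q,s\}$.
Every edge of $B$ was allocated after the turn of $i$.
For $j=q$, this is because $q$ acts last in Step 2.
For $j=s$, the only edge she can receive earlier is $f_s$ in Step 1.
In that event both endpoints of $f_s$ are roots by \eqref{eq:sink}, so $f_s\notin B$.
Therefore $B\subseteq A_i$ and $v_i(B)\le v_i(A_i)<v_i(f_i)$, contradicting \eqref{eq:envy}.

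\smallskip\noindent
\textbf{Case 2:} $i$ is not a keeper, or $j\notin\{q,s\}$.
No edge of $B$ was allocated in Step 4, either by Claim~\ref{clm:value}(a) or because $j$ receives nothing in that step.
So every edge of $B$ is incident to both $i$ and $j$.
The graph is simple and $B\ne\emptyset$ by \eqref{eq:envy}, so $B=\{e_{i,j}\}$.
By \eqref{eq:rank} and \eqref{eq:envy}, $j$ is a child of $i$, and $e_{i,j}=f_j$.
Since $j$ holds her own pick, she is a keeper.

If $j\ne q$, then $X_j=\{f_j\}$.
If $j=q$, then $i=s$, and the other edges of $X_q$ are chores of $s$ by Claim~\ref{clm:value}(a).
Either way, $f_j$ is the only non-chore of $i$ in $X_j$, and
\[
v_i(X_j\setminus\{f_j\})\ \le\ 0\ \le\ v_i(X_i).
\]
Hence the allocation is $\EFX^0_-$.

\smallskip
The $2m$ values $v_i(e)$ of incident edges determine the sets $E_i^{\ge0}$ and the rankings.
Step 2 makes at most $n$ further queries.
Everything outside Lemma~\ref{lem:order} takes $O(n+m)$ time, which gives the stated bounds.
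\end{proof}

When there are no chores, $q$ receives nothing in Step 4.
In that case at most one agent holds edges that are not incident to her.

\begin{example}
Take $K_4$ with additive valuations.
The edges $e_{1,2},e_{3,4}$ are worth $6$ to their endpoints, $e_{2,3},e_{1,4}$ are worth $3$, and $e_{1,3},e_{2,4}$ are worth $2$.
In the order $1,2,3,4$, the picks are $e_{1,2},e_{2,3},e_{3,4},e_{1,4}$.
The roots are $2$ and $4$, and both violate \eqref{eq:sink}.
Reordering with $s=2$ and $t=3$ gives the order $1,2,4,3$ and the picks $e_{1,2},e_{2,3},e_{3,4},e_{1,3}$.
Now agent $3$ is the only root, so \eqref{eq:sink} holds for her.
In Step 2, agents $1$, $2$ and $4$ are all keepers.
Agent $3$ receives $e_{1,3}$ in Step 3, and $e_{1,4}$ and $e_{2,4}$ in Step 4.
\end{example}

\section{Conclusion}
With a suitable picking order, an $\EFX^0_-$ allocation on a simple graph can be built in one pass.
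The same allocation satisfies the weaker variant $\EFX^+_-$ of \citet{LLWWZ24}.
We have not revisited their separate results on $\EFX^+_0$, on special graphs, or on NP-completeness.
A natural question is whether a reordering argument like Lemma~\ref{lem:order} can also shorten the existence proof for multigraphs.

\begin{thebibliography}{99}

\bibitem[Afshinmehr et~al.(2026a)]{AAMM26}
M.~Afshinmehr, A.~Ashuri, P.~Mahmoudkhan, and K.~Mehlhorn.
EFX allocations exist on triangle-free multi-graphs.
In \emph{AAMAS}, 2026. arXiv:2512.21644.

\bibitem[Afshinmehr et~al.(2026b)]{AAMMS26}
M.~Afshinmehr, A.~Ashuri, P.~Mahmoudkhan, K.~Mehlhorn, and A.~M. Shahrezaei.
EFX allocations exist on multi-graphs.
In \emph{EC}, 2026. arXiv:2606.18665.

\bibitem[Aspvall et~al.(1979)]{APT79}
B.~Aspvall, M.~F. Plass, and R.~E. Tarjan.
A linear-time algorithm for testing the truth of certain quantified Boolean formulas.
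\emph{Information Processing Letters}, 8(3):121--123, 1979.

\bibitem[Aziz et~al.(2022)]{ACIW22}
H.~Aziz, I.~Caragiannis, A.~Igarashi, and T.~Walsh.
Fair allocation of indivisible goods and chores.
\emph{Autonomous Agents and Multi-Agent Systems}, 36(1):3, 2022.

\bibitem[Bhaskar et~al.(2021)]{BSV21}
U.~Bhaskar, A.~R. Sricharan, and R.~Vaish.
On approximate envy-freeness for indivisible chores and mixed resources.
In \emph{APPROX/RANDOM}, pages 1:1--1:23, 2021.

\bibitem[Caragiannis et~al.(2019)]{CKMPSW19}
I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, and J.~Wang.
The unreasonable fairness of maximum Nash welfare.
\emph{ACM Transactions on Economics and Computation}, 7(3):12:1--12:32, 2019.

\bibitem[Chaudhury et~al.(2020)]{CGM20}
B.~R. Chaudhury, J.~Garg, and K.~Mehlhorn.
EFX exists for three agents.
In \emph{EC}, pages 1--19, 2020.

\bibitem[Christodoulou et~al.(2023)]{CFKS23}
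G.~Christodoulou, A.~Fiat, E.~Koutsoupias, and A.~Sgouritsa.
Fair allocation in graphs.
In \emph{EC}, pages 473--488, 2023.
Journal version in \emph{Mathematics of Operations Research}, doi:10.1287/moor.2025.0915.

\bibitem[Hsu and King(2025)]{HK25}
K.~Hsu and V.~King.
Polynomial-time algorithms for fair orientations of chores.
arXiv:2501.13481, 2025.

\bibitem[Li et~al.(2024)]{LLWWZ24}
B.~Li, M.~Li, T.~Wei, Z.~Wu, and Y.~Zhou.
A complete landscape of EFX allocations on graphs: Goods, chores and mixed manna.
arXiv:2409.03594, 2024.

\bibitem[Lianeas et~al.(2026)]{LSS26}
T.~Lianeas, A.~Sgouritsa, and M.~M. Sotiriou.
EFX allocation in (multi)hypergraphs.
arXiv:2608.03171, 2026.

\bibitem[Plaut and Roughgarden(2020)]{PR20}
B.~Plaut and T.~Roughgarden.
Almost envy-freeness with general valuations.
\emph{SIAM Journal on Discrete Mathematics}, 34(2):1039--1068, 2020.

\bibitem[Zhou et~al.(2024)]{ZWLL24}
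Y.~Zhou, T.~Wei, M.~Li, and B.~Li.
A complete landscape of EFX allocations on graphs: Goods, chores and mixed manna.
In \emph{IJCAI}, pages 3049--3056, 2024.

\end{thebibliography}

\appendix
\section{Deciding Whether a Chores Instance Has an $\EFX_0$ Orientation}
\label{ap:chores}
In a \emph{chores instance}, every non-chore has zero marginal value.
An allocation is $\EFX_0$ if $v_i(X_i\setminus\{e\})\ge v_i(X_j)$ whenever $i$ envies $j$ and $e\in X_i$.
The following is the principal result of \citet[Theorem 1]{LLWWZ24} for such instances, obtained independently by \citet{HK25}.
The characterization in the proof is theirs.
The use of 2-SAT is due to Hsu and King, who reach it through two intermediate problems; we encode the characterization directly.

\begin{proposition}
Whether a chores instance on a simple graph has an $\EFX_0$ orientation can be decided in polynomial time.
\end{proposition}
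\begin{proof}
An orientation is $\EFX_0$ if and only if no agent holds one of her chores together with a second edge.
Indeed, under this condition every agent has value $0$ after deleting any edge from her bundle, and she values no bundle above $0$.
Conversely, suppose that $i$ holds a chore $e_{i,j}$ and another edge $e$.
Then $X_j$ contains no edge incident to $i$, so $v_i(X_j)=0>v_i(X_i\setminus\{e\})\ge v_i(X_i)$, which violates $\EFX_0$.

Use one Boolean variable per edge to say which endpoint receives it, so that ``$e$ goes to $i$'' is a literal.
For every agent $i$, every chore $e$ of $i$, and every other edge $e'$ incident to $i$, add the clause ``$e$ does not go to $i$, or $e'$ does not go to $i$''.
The satisfying assignments of these $O(nm)$ clauses are exactly the $\EFX_0$ orientations.
Satisfiability of a formula with two literals per clause can be decided in linear time \citep{APT79}.
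\end{proof}

\end{document}
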